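\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={160mm,230mm},centering]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rk}[Thm]{Remark}
\newtheorem{Obs}[Thm]{Observation}
\newtheorem{Con}[Thm]{Construction}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\red}{{\rm red}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
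\newcommand{\cO}{\mathcal{O}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\numberwithin{equation}{section}

\begin{document}

\title[Resolving space curves using weighted blow-ups]{Resolving curves of any embedding dimension using weighted blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abramovich, Quek and Schober showed that blowing up the admissible weighted center of maximal invariant resolves plane curves in positive characteristic. We prove that the same algorithm resolves every reduced curve in a regular excellent scheme, in any embedding dimension and any characteristic, including mixed characteristic. This holds although the maximal center need not be unique and the invariant can increase. The corresponding statement for reduced surfaces is false. For arbitrary curves we also construct a canonical center whose blow-up lowers the multiplicity in one step, and we obtain the same drop on Deligne--Mumford stacks without multi-weighted blow-ups.
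\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this article is \emph{embedded resolution of curve singularities} in arbitrary characteristic. That curves can be resolved is classical, see \cite[Chapter~1]{Kollar}. We ask whether one particular algorithm resolves them, and how much a single step can achieve.

In characteristic zero, the algorithm of \cite{ATW,McQuillan} repeatedly blows up the admissible weighted center whose invariant is lexicographically maximal. This center is unique, and the invariant drops at each step. Abramovich, Quek and Schober \cite[Theorem~1.1]{AQS1} proved that for a curve on a regular surface over a perfect field the maximal center is still unique, and that its blow-up lowers the order. When the characteristic divides a weight, they substitute a multi-weighted blow-up in order to stay among Deligne--Mumford stacks \cite[Theorem~1.2]{AQS1}. In \cite{AQS2} they iterate the weighted blow-up itself, using torus-invariant centers, for curves on regular surfaces essentially of finite type over any field. Brais \cite{Brais} extended their construction of the center to all dimensions in characteristic zero. A study of the invariant in higher dimension and positive characteristic is announced in \cite{AQS1}.

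We remove the restriction on the ambient dimension, as well as the base field. A \emph{curve} is a closed subscheme all of whose irreducible components have dimension one. A \emph{stage} is a pair $C\subset S$ obtained from a curve in a regular excellent scheme by finitely many weighted blow-ups at closed points, possibly none, taking proper transforms. Thus $S$ is a regular tame Artin stack. For reduced $C$, let $\gamma_C(q)$ be the colength, in its normalization, of the local ring at $q$ of the coarse moduli space of $C$.

\begin{Thm}\label{Thm:Main1}
Let $C\subset S$ be a stage with $C$ reduced, and let $q\in C$ be a singular point.
\begin{enumerate}
\item\label{It:exists} Among the centers admissible for $C$ at $q$ there is one, $J=(x_1^{a_1},\dots,x_n^{a_n})$, of maximal invariant $\inv_C(q)=(a_1,\dots,a_n)$. It is supported at $q$.
\item\label{It:drops} Let $C'$ be the proper transform of $C$ under the weighted blow-up of any such center. At every singular point $q'\in C'$ over $q$ we have, lexicographically,
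\[
\bigl(\gamma_{C'}(q'),\inv_{C'}(q')\bigr)<\bigl(\gamma_C(q),\inv_C(q)\bigr).
\]
\item\label{It:terminates} However the singular points and the maximal centers are chosen, the proper transform is regular after finitely many steps.
\end{enumerate}
\end{Thm}

Compared with characteristic zero, the theorem asserts no uniqueness, involves an extra entry $\gamma$, and is confined to curves. All three features are unavoidable.

\begin{Thm}\label{Thm:Sharp}
Let $p$ be a prime.
\begin{enumerate}
\item\label{It:nonunique} There is a reduced curve in $\IA^4_{\IF_p}$ with two distinct maximal centers at the origin.
\item\label{It:increase} Over any imperfect field of characteristic $p$, there is a reduced curve in $\IA^4$ whose invariant increases under the blow-up of a maximal center.
\item\label{It:loop} There is a reduced surface in $\IA^8_{\IF_p}$ admitting an infinite sequence of blow-ups of maximal centers, each supported at a singular closed point over the preceding one. From the second point on, the invariant is constant.
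\end{enumerate}
\end{Thm}

The Whitney umbrella in characteristic two already shows that the maximal locus of the invariant is badly behaved for surfaces, see \cite[Remark~5.9.3]{Abramovich}. Part~\eqref{It:loop} shows that the algorithm can fail even along a single chain of points. For cycles under ordinary point blow-ups, compare \cite{HP}.

Uniqueness and the drop of the order, as in \cite{AQS1}, are recovered with a different center. Its weights come from the \emph{Samuel slope} of Benito, Bravo and Encinas \cite{BBE1}. Here the curve need not be reduced.

\begin{Thm}\label{Thm:Main2}
Let $C\subset S$ be a stage and let $q$ be a singular point of $C_\red$. Let $e$ be the multiplicity of $C$ at $q$, let $\sigma$ be the Samuel slope, and let $p$ be the residue characteristic.
\begin{enumerate}
\item\label{It:canonical} There is a canonical center $J_\sigma=(y_1,\dots,y_{n-1},x^\sigma)$ at $q$. It is compatible with \'etale base change and with closed embeddings of $S$ in larger regular ambient spaces. For plane curves it is the center of \cite{AQS1,AQS2}, up to rescaling.
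\item\label{It:mult} On the blow-up of $J_\sigma$, the proper transform meets the exceptional divisor with length less than $e$ at every point over $q$. In particular its multiplicity there is less than $e$.
\item\label{It:DM} Suppose $p>0$. If $\sigma\notin p\IZ$, the multiplicity drops everywhere over $q$ after one canonical weighted blow-up with weights prime to $p$. If $\sigma\in p\IZ$, it drops after one such blow-up followed by one ordinary point blow-up. These modifications take Deligne--Mumford stacks to Deligne--Mumford stacks.
\end{enumerate}
Applying either \eqref{It:mult} or \eqref{It:DM} at all singular points of the reduction makes it regular over $q$ in at most $e-1$ rounds.
\end{Thm}

The second blow-up in \eqref{It:DM} cannot be avoided in general (Example~\ref{Ex:two}).

\medskip

We sketch the proof of Theorem~\ref{Thm:Main1}\eqref{It:drops}. Classically, $\gamma$ drops under each blow-up of a singular point. For stacks this fails, since a singular stacky curve may have a regular coarse space. We therefore distinguish two kinds of points $q'$ on the exceptional weighted projective space. If $q'$ is a coordinate point, the invariant drops. This follows from a rigidity property of weighted homogeneous polynomials (Proposition~\ref{Prop:rigid}), which takes the place of maximal contact. At any other point, one of the local parameters is a function on the coarse space. If $\gamma$ has not dropped, this function vanishes on the intersection of $C'$ with the exceptional divisor, and so the embedding dimension drops.

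\subsection*{Outline of the article}
Section~\ref{Sec:centers} sets up centers and weighted blow-ups in terms of graded local rings. Section~\ref{Sec:inv} proves Theorem~\ref{Thm:Main1}\eqref{It:exists}. The rigidity property is established in Section~\ref{Sec:forms}, and Theorem~\ref{Thm:Main1} is completed in Section~\ref{Sec:terminates}. The examples proving Theorem~\ref{Thm:Sharp} are in Section~\ref{Sec:examples}. Theorem~\ref{Thm:Main2} is proved in Sections~\ref{Sec:mult} and~\ref{Sec:DM}, which depend only on Section~\ref{Sec:centers}.

\section{Centers and weighted blow-ups}\label{Sec:centers}

Following \cite{Wlodarczyk,AQS2}, we keep track of torus actions. After $r$ weighted blow-ups the ambient stack is the quotient of a regular scheme by $\Gm^r$. That scheme is covered by invariant affine open sets, and the stabilizers are finite.

Let $q$ be a closed point of the stack. Take an invariant affine chart and invert all homogeneous functions that do not vanish at $q$. We obtain a regular $\IZ^r$-graded ring $R$ with a unique maximal homogeneous ideal $\mm$. The quotient $K=R/\mm$ is a \emph{graded field}: its nonzero homogeneous elements are units, and graded $K$-modules have homogeneous bases. The degrees of the units form a subgroup $L\subset\IZ^r$ of finite index, and the stabilizer of $q$ is dual to $\IZ^r/L$.

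The localization $R_\mm$ is a regular local ring, of dimension $n$ say, whose residue field $\kappa$ is the fraction field of $K$. A \emph{system of parameters} is a set of $n$ homogeneous generators of $\mm$. Let $I\subset R$ be the ideal of the subscheme under consideration, and put
\[
A=R/I,\qquad \cO=A_\mm .
\]
Regularity, multiplicity and embedding dimension at $q$ are those of $\cO$. The degree zero part $A_0$ is the local ring of the coarse space. For $r=0$ these are the usual local rings.

\emph{Elements and ideals of graded rings are assumed to be homogeneous, except when we pass to $R_\mm$ or $\cO$.} The word ``degree'' refers to the $\IZ^r$-grading.

\begin{Def}
Let $x_1,\dots,x_n$ be a system of parameters and let $0<a_1\le\dots\le a_n$ be rational. The \emph{weight} of a monomial $x^\alpha$ is $\sum\alpha_i/a_i$. The \emph{center} $J=(x_1^{a_1},\dots,x_n^{a_n})$ is the filtration of $R$ by the ideals $F^u$ generated by the monomials of weight at least $u$. Its \emph{invariant} is $\ba=(a_1,\dots,a_n)$. It is \emph{admissible} for $I$ if $I\subset F^1$. It is \emph{maximal} if, in addition, no admissible center has a lexicographically larger invariant.
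\end{Def}

One may also allow entries $a_i=\infty$, which give centers not supported at $q$. Such a center stays admissible when its infinite entries are replaced by large finite ones. So a maximal center in our sense is maximal in this larger class too.

We have $\gr_JR=K[X_1,\dots,X_n]$, where $X_i$ has weight $1/a_i$. A \emph{form} is a polynomial all of whose monomials have the same weight. \emph{Weighted coordinates} are forms $Z_i$ of weights $1/a_i$ that generate this $K$-algebra. Any lifts $z_i\in F^{1/a_i}$ of weighted coordinates are parameters defining the same center.

\begin{Con}[Weighted blow-up, see \cite{ATW,QR,Wlodarczyk}]\label{Con:blowup}
Choose $\ell>0$ such that the numbers $w_i=\ell/a_i$ are integers with greatest common divisor one. The extended Rees algebra of $J$ is
\[
\tilde R=R[s,x_1',\dots,x_n']/(x_1-s^{w_1}x_1',\dots,x_n-s^{w_n}x_n').
\]
It is $\IZ^{r+1}$-graded, with $\deg s=(0,-1)$ and $\deg x_i'=(\deg x_i,w_i)$. It is regular, since $\tilde R/(s)=\gr_JR$ and $\tilde R[1/s]=R[s^{\pm1}]$. The weighted blow-up is the quotient of $\Spec\tilde R\smallsetminus V(x_1',\dots,x_n')$ by $\Gm^{r+1}$. Extending the filtration trivially away from $q$, we get a proper morphism $S'\to S$ which is an isomorphism away from $q$.

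The proper transform is defined by the $s$-saturation $I'$ of $I\tilde R$, and $\tilde R/(I',s)=\gr_JA$. The points $q'$ over $q$ correspond to the homogeneous primes $\pp\ne(X_1,\dots,X_n)$ of $\gr_JR$. We write $R',\mm',A',\cO'$ for the data at $q'$. For a curve, $\gr_J\cO$ has dimension one. Hence the points of $C'$ over $q$ correspond to its finitely many minimal primes, and $R'$ again has $n$ parameters.
\end{Con}

\section{The invariant}\label{Sec:inv}

Let $C$ be a reduced curve, singular at $q$. Let $n-h\ge2$ be its embedding dimension. Then $I$ contains $h$ members $x_1,\dots,x_h$ of a system of parameters, and $I\subset(x_1,\dots,x_h)+\mm^2$. So
\[
\ba_0=(\underbrace{1,\dots,1}_{h},2,\dots,2)
\]
is the invariant of an admissible center. The normalization $\bar\cO$ is finite over $\cO$. Fix $c$ with $\mm^c\bar\cO\subset\cO$.

\begin{Lem}\label{Lem:bound}
An admissible center with invariant $\ba\ge\ba_0$ satisfies
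\[
a_1=\dots=a_h=1,\qquad a_{h+1}\ge2,\qquad a_n\le4c+2 .
\]
\end{Lem}

\begin{proof}
The image of $F^1$ in $\mm/\mm^2$ is spanned by the $x_i$ with $a_i\le1$, and it has rank at least $h$. Together with $\ba\ge\ba_0$, this gives the first two assertions. In particular $a_{n-1}\ge2$.

Put $y=x_{n-1}$ and $x=x_n$. The ring $\bar\cO$ is locally a discrete valuation ring, so $x^{c+1}y\in(y^2,x^{2c+2})\bar\cO$. Multiplying by $x^c$ gives $x^{2c+1}y\in(y^2,x^{2c+2})\cO$. Thus, in $R_\mm$, the monomial $x^{2c+1}y$ lies in the monomial ideal $F^1+(y^2,x^{2c+2})$. It is therefore divisible by a monomial generator of $F^1$. Hence $1/a_{n-1}+(2c+1)/a_n\ge1$, and $a_n\le4c+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main1}\eqref{It:exists}]
Suppose that the first $j-1$ entries of admissible invariants attain a lexicographic maximum $(a_1,\dots,a_{j-1})$. Lowering entries preserves admissibility. To maximize the $j$-th entry, it is therefore enough to consider centers
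\begin{equation}\label{eq:flat}
(x_1^{a_1},\dots,x_{j-1}^{a_{j-1}},x_j^b,\dots,x_n^b).
\end{equation}
For fixed parameters, the ideal $F^1$ is determined by which inequalities $b\le d$ hold, where $d$ runs through
\[
D(a_1,\dots,a_{j-1})=\Bigl\{\frac{N}{1-\sum_{i<j}\alpha_i/a_i}\ \Big|\ N,\alpha_i\in\IZ_{\ge0},\ \sum_{i<j}\frac{\alpha_i}{a_i}<1\Bigr\}.
\]
(These numbers also govern the characteristic zero construction in \cite{Brais}.) This set has finitely many elements below any bound. An admissible $b$ can be raised to the least element $d\ge b$ of the set, and the admissible $b$ are bounded by Lemma~\ref{Lem:bound}. So a largest one exists, and we conclude by induction on $j$.
\end{proof}

\begin{Obs}\label{Obs:wellordered}
The proof shows that $a_j\in D(a_1,\dots,a_{j-1})$ for all $j$. For fixed $n$, the possible values of $\inv_C(q)$ thus form a well-ordered set. By Lemma~\ref{Lem:bound}, a smaller embedding dimension implies a smaller invariant.
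\end{Obs}

\begin{Rk}
Reducedness is needed here, even in characteristic zero. For the curve $V(xy,\,x^5(x-z),\,y^5)$, whose reduction is singular, the largest admissible center is $(x^2,y^2,z^\infty)$. It is supported on a whole component of the curve.
\end{Rk}

\section{Initial forms of a maximal center}\label{Sec:forms}

In this section the ideal $I$ is arbitrary. Fix $\ba=(a_1,\dots,a_n)$ and a graded field $K$. Let $P=K[X_1,\dots,X_n]$, with $X_i$ homogeneous and of weight $1/a_i$, and put
\[
P_j=P/(X_i: a_i>a_j)=K[X_i:a_i\le a_j].
\]

\begin{Def}
A set of forms in $P_j$ is \emph{degenerate} if, in suitable weighted coordinates of $P_j$, some coordinate of the lowest weight $1/a_j$ occurs in none of them.
\end{Def}

\begin{Lem}\label{Lem:nondeg}
Let $J$ be a maximal center for $I$. Let $W\subset P=\gr_JR$ be the image of $I$ in $F^1/F^{>1}$. Then the image of $W$ in $P_j$ is non-degenerate for every $j$.
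\end{Lem}

\begin{proof}
Suppose not. We may take $j$ to be the last index with the given value $a_j$. After lifting the weighted coordinates, we may assume that the image of $W$ in $P_j$ involves only $X_1,\dots,X_{j-1}$. Then $I$ lies in an ideal generated by finitely many monomials of three kinds:
\begin{itemize}
\item monomials of weight one in $x_1,\dots,x_{j-1}$;
\item monomials of weight one involving some $x_i$ with $a_i>a_j$;
\item monomials of weight greater than one.
\end{itemize}
For the center \eqref{eq:flat} with $b=a_j$, the last two kinds have weight greater than one. So \eqref{eq:flat} is admissible for some $b>a_j$, contradicting maximality.
\end{proof}

For a partial converse we need a condition that, unlike the existence of a center, is preserved by arbitrary local homomorphisms. Put $a_{n+1}=a_n$.

\begin{Def}
Let $B$ be a graded ring and $\nn$ an ideal such that $B/\nn$ is a graded field. Let $1\le j\le n+1$. An ideal $I\subset B$ \emph{exceeds $\ba$ at $j$} if there are $z_1,\dots,z_{j-1}\in\nn$ and $b>a_j$ with
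\begin{equation}\label{eq:exceed}
I\ \subset\ \sum z^\alpha\,\nn^N,\qquad\text{summed over }\ \sum_{i<j}\frac{\alpha_i}{a_i}+\frac Nb\ge1 .
\end{equation}
The $z_i$ are not required to be parameters.
\end{Def}

\begin{Obs}\label{Obs:exceed}
The following are immediate.
\begin{enumerate}
\item If $I\subset R$ has an admissible center of invariant greater than $\ba$, then it exceeds $\ba$ at some $j\le n$. If it has one of invariant $\ba$, then it exceeds $\ba$ at $n+1$.
\item The condition passes to smaller ideals, and to extended ideals under homomorphisms $(B,\nn)\to(B',\nn')$.
\item One may lower $b$ to any number greater than $a_j$. Hence the condition can be tested modulo $\nn^M$, for any integer $M>a_n$.
\end{enumerate}
\end{Obs}

\begin{Lem}\label{Lem:dependent}
Suppose that \eqref{eq:exceed} holds and that $z_i\in(z_1,\dots,z_{i-1})+\nn^2$ for some $i<j$. Then $I$ exceeds $\ba$ at an index $i'<j$ with $a_{i'}=a_i$.
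\end{Lem}

\begin{proof}
Let $i'$ be the last index less than $j$ with $a_{i'}=a_i$. Keep the elements $z_1,\dots,z_{i'}$ other than $z_i$, with their weights. Give $\nn$ the weight $1/b'$, where $b'>a_i$ is at most $2a_i$, at most $b$, and at most $a_l$ for $i'<l<j$. In the multiplicative filtration so generated, $z_i$ has weight at least $1/a_i$, each $z_l$ with $i'<l<j$ has weight at least $1/a_l$, and $\nn$ has weight at least $1/b$. So the right side of \eqref{eq:exceed} has weight at least one.
\end{proof}

\begin{Prop}[Rigidity]\label{Prop:rigid}
Let $I\subset P$ exceed $\ba$ at some index at most $n$, with respect to $\nn=(X_1,\dots,X_n)$. Then there is a $j\le n$ with the following property. As $f$ runs through the elements of $IP_j$ having no monomial of weight greater than one, their parts $f_1$ of weight one form a degenerate set.
\end{Prop}

\begin{proof}
Let $j$ be minimal such that $IP_j$ exceeds $\ba$ at $j$. It exists by Observation~\ref{Obs:exceed}(2). Choose $z_1,\dots,z_{j-1}\in P_j$ and $b$ as in \eqref{eq:exceed}.

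\emph{Linear parts.} For each $i<j$, the images of $z_1,\dots,z_i$ in $P_i$ have independent linear parts. Otherwise, by Lemma~\ref{Lem:dependent}, $IP_i$ would exceed $\ba$ at some $i'<j$ with $a_{i'}\le a_i$. Then so would $IP_{i'}$, contradicting the choice of $j$.

We can therefore adjoin variables $z_j,\dots,z_d$ of weight $1/a_j$ so that the linear parts of $z_1,\dots,z_d$ form a basis of $\nn/\nn^2$ in $P_j$. Moreover, for each variable $X_l$ of $P_j$ there is a $K$-linear combination $\zeta_l$ of the $z_i$ with $a_i\le a_l$ such that
\begin{equation}\label{eq:zeta}
\zeta_l\equiv X_l+(\text{a linear combination of variables of lower weight})\pmod{\nn^2}.
\end{equation}

\emph{Two opposite filtrations.} Let $E^u\subset P_j$ be the contraction to $P_j$ of the filtration of the center $(z_1^{a_1},\dots,z_d^{a_d})$ at the origin. Let $V_{<u}$ be the $K$-span of the monomials $X^\alpha\in P_j$ of weight less than $u$. We claim that
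\begin{equation}\label{eq:opposite}
P_j=V_{<u}\oplus E^u\qquad\text{for all }u.
\end{equation}
If $X^\alpha$ has weight at least $u$, then $\zeta^\alpha\in E^u$. By \eqref{eq:zeta}, every monomial of $X^\alpha-\zeta^\alpha$ has either larger order than $X^\alpha$, or the same order and lower weight. Since $E^u$ contains a power of $\nn$, repeated substitution gives $P_j=V_{<u}+E^u$. Both $V_{<u}$ and $P_j/E^u$ have rank equal to the number of monomials of weight less than $u$, so the sum is direct.

\emph{New coordinates.} By \eqref{eq:opposite} there are $Y_i\in E^{1/a_i}$ with $Y_i-X_i\in V_{<1/a_i}$. Consider the homomorphism
\[
\phi\colon P_j\longrightarrow\gr_EP_j=K[\bar z_1,\dots,\bar z_d],\qquad X_i\longmapsto Y_i\bmod E^{>1/a_i}.
\]
If $g\ne0$ is a form of weight $u$, then $g(Y)$ is nonzero and has no monomial of weight greater than $u$. So $g(Y)\notin E^{>u}$ by \eqref{eq:opposite}. Thus $\phi$ is injective, and comparing ranks in each weight shows that it is bijective. The elements $Z_i=\phi^{-1}(\bar z_i)$ are weighted coordinates of $P_j$.

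Now let $f$ be as in the statement. We have $\nn=E^{1/a_j}$ and $b>a_j$. So all terms of \eqref{eq:exceed} lie in $E^1$, and those with $N>0$ lie in $E^{>1}$. Hence $f\in E^1$, and its class in $E^1/E^{>1}$ lies in $K[\bar z_1,\dots,\bar z_{j-1}]$. On the other hand $f-f_1(Y)\in V_{<1}\cap E^1=0$, so this class is $\phi(f_1)$. Therefore $f_1\in K[Z_1,\dots,Z_{j-1}]$, and $Z_j$ does not occur.
\end{proof}

The following consequence will certify the centers in Section~\ref{Sec:examples}.

\begin{Cor}\label{Cor:criterion}
Let $J=(x_1^{a_1},\dots,x_n^{a_n})$ be admissible for $I$. Suppose a coefficient field is given, so that $R_\mm$ has completion $\kappa[[x_1,\dots,x_n]]$. Let $M>a_n$ be an integer, and let $\tilde I$ be the contraction of $(I+\mm^M)\kappa[[x]]$ to $P=\kappa[x]$. If each $\tilde IP_j$ contains a non-degenerate set of forms of weight one, then $J$ is maximal.
\end{Cor}

\begin{proof}
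Otherwise $\tilde I$ exceeds $\ba$ at an index at most $n$, by Observation~\ref{Obs:exceed}. This contradicts Proposition~\ref{Prop:rigid}, applied with the trivial grading.
\end{proof}

\section{The algorithm terminates}\label{Sec:terminates}

We first treat the coordinate points of the exceptional divisor. The argument works in every dimension.

\begin{Prop}\label{Prop:axis}
Let $J$ be a maximal center for an arbitrary ideal $I$, with invariant $\ba$. Let $q'$ be a closed point of the proper transform over $q$, given by the prime $\pp\subset\gr_JR$. Assume that either
\begin{enumerate}
\item[(a)] $\pp=(X_i:i\ne l)$ for some $l$, or
\item[(b)] $r=0$ and $K$ is algebraically closed.
\end{enumerate}
Then every center admissible for $I'$ at $q'$ has invariant less than $\ba$.
\end{Prop}

\begin{proof}
In both cases $\pp$ is the kernel of a graded homomorphism $K[X]\to K':=K[\tau^{\pm1}]$, $X_i\mapsto c_i$, where the last component of $\deg\tau\in\IZ^{r+1}$ is nonzero. In case (a), take $c_l=\tau$ and $c_i=0$ for $i\ne l$. In case (b), take suitable $c_i\in K\tau^{w_i}$. Note that $K'$ is a graded field.

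Let $W$ be as in Lemma~\ref{Lem:nondeg}. It is contained in the image of $I'$ in $R'/(s)$. Suppose that $I'$ has an admissible center of invariant at least $\ba$. Then the ideal generated by $W$ in $R'/(s)$ exceeds $\ba$ at some $j\le n+1$. This ring has only $n-1$ parameters, so by Lemma~\ref{Lem:dependent} we may take $j\le n$.

Consider the graded homomorphism
\[
\psi\colon K[X]\longrightarrow K'[X],\qquad X_i\longmapsto X_i+c_i .
\]
It maps $\pp$ into $(X)$, and it maps homogeneous elements outside $\pp$ to units modulo $(X)$. So it induces local homomorphisms $R'/(s)\to K'[X]/(X)^M$ for all $M$. Hence the ideal generated by $\psi(W)$ exceeds $\ba$ at $j$.

For $f\in W$, the polynomial $\psi(f)$ equals $f$ plus monomials of lower weight in $X$. By Proposition~\ref{Prop:rigid}, the image of $W$ in some $P_i\otimes_KK'$ is degenerate. The weighted coordinates exhibiting this are homogeneous and have pure weight in $X$. Looking at the last component of the degree, we see that each of them involves a single power of $\tau$. Setting $\tau=1$, we obtain homogeneous weighted coordinates of $P_i$ in which the image of $W$ is degenerate. This contradicts Lemma~\ref{Lem:nondeg}.
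\end{proof}

For the rest of the section, $C$ is a reduced curve, singular at $q$, and $q'\in C'$ lies over $q$.

\begin{Lem}\label{Lem:coarse}
The ring $A_0$ is a reduced excellent local ring of dimension one. Either $\gamma_{C'}(q')<\gamma_C(q)$, or $A_0\to A_0'$ is an isomorphism.
\end{Lem}

\begin{proof}
The first assertion holds for $r=0$. We assume it for $A_0$ and describe $A_0'$, which also proves it for $A_0'$.

The algebra $\bigoplus_{u\in\IZ_{\ge0}}(F^{u/\ell}A)_0$ is the part of $\IZ^r$-degree zero of a Noetherian graded ring. It is therefore Noetherian, hence finitely generated over $A_0$. Its $\Proj$ is the blow-up of $(F^{u/\ell}A)_0$ for sufficiently divisible $u$, and this ideal is primary to the maximal ideal. Such a blow-up is $\Spec B$ for a ring $B$ between $A_0$ and its normalization $\bar A_0$.

An element of $A_0'$ is a fraction whose numerator and denominator have the same degree. Since $L$ has finite index, we can multiply both by a power of the denominator and by a unit of $A$ to give them $\IZ^r$-degree zero. So $A_0'$ is the local ring of this $\Proj$ at a closed point. If $B=A_0$, then $A_0'=A_0$. Otherwise
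\[
\gamma_{C'}(q')\le\len_{A_0}(\bar A_0/B)<\len_{A_0}(\bar A_0/A_0)=\gamma_C(q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main1}\eqref{It:drops} and \eqref{It:terminates}]
By Lemma~\ref{Lem:coarse} we may assume that $A_0=A_0'$, and we must show that the invariant drops. Let $n-h$ be the embedding dimension at $q$. Take $h$ elements of $I$ with independent linear parts. By Lemma~\ref{Lem:bound}, their initial forms together with $X_{h+1},\dots,X_n$ are weighted coordinates. We may thus assume $x_1,\dots,x_h\in I$, so that $x_1',\dots,x_h'\in I'$.

Let $\Sigma=\{i\mid X_i\notin\pp\}$. This is a non-empty subset of $\{h+1,\dots,n\}$. If it has one element, Proposition~\ref{Prop:axis}(a) applies.

Suppose that $|\Sigma|\ge2$. The ring $R'/(s,\,x_i':i\notin\Sigma)$ is the homogeneous localization of $K[X_i:i\in\Sigma]$ at a prime of height $|\Sigma|-1\ge1$. Choose a homogeneous polynomial which is a parameter of this ring, and divide it by one of its terms. That term is a unit, so we get a parameter of degree zero. Lift it to $\theta\in R_0'$. Then $s,x_1',\dots,x_h',\theta$ are part of a system of parameters of $R'$.

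Since $A_0=A_0'$, there is a $g\in R_0$ with $\theta-g\in I'$. The element $g$ is not a unit, so $g\in\mm\subset sR'$. Thus $x_1',\dots,x_h',\theta-g$ are $h+1$ elements of $I'$ with independent linear parts. The embedding dimension has dropped, and so has the invariant, by Observation~\ref{Obs:wellordered}. This proves \eqref{It:drops}.

Along a chain of points $n$ is constant, so the pairs $(\gamma,\inv)$ lie in a well-ordered set. Hence there is no infinite chain of singular points, each over the preceding one. There are finitely many singular points at the start, and finitely many points of the proper transform over each blown-up point. K\"onig's lemma gives \eqref{It:terminates}.
\end{proof}

\section{Counterexamples}\label{Sec:examples}

In this section the characteristic is $p>0$, and $m=p+1$. To apply Corollary~\ref{Cor:criterion}, note that a degenerate set lies in a proper subalgebra $H\subset P_j$, generated by all weighted coordinates except one of lowest weight. We use two properties of $H$.
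\begin{itemize}
\item $H$ contains every factor of each of its nonzero elements.
\item Suppose that the highest weight is $1/p$, that it is not the lowest, and that all other weights are multiples of $1/m^2$. Then the forms of weight $1/p$ are linear, so $H$ contains all variables of weight $1/p$.
\end{itemize}

\begin{Ex}[Proof of Theorem~\ref{Thm:Sharp}\eqref{It:nonunique}]
Let
\[
I=(z^p+ux^p,\ \ y^{m^2}-x^{m^3},\ \ u^{m^3}-x^{m^3})\subset\IF_p[z,u,x,y].
\]
This is a complete intersection curve, finite over the $x$-line and smooth where $x\ne0$. Hence it is reduced. The center $J=(z^p,u^m,x^m,y^{m^2})$ is admissible. Modulo $\mm^{m^2+1}$ the ideal contains the forms $z^p+ux^p$ and $y^{m^2}$. By the two properties of $H$, their images in every $P_j$ are non-degenerate. So $J$ is maximal.

We now use the translation symmetry of the Whitney umbrella, whose relevance was pointed out by W{\l}odarczyk (see \cite{Temkin}):
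\[
z^p+ux^p=(z-xy)^p+(u+y^p)x^p .
\]
It shows that $\bigl((z-xy)^p,(u+y^p)^m,x^m,y^{m^2}\bigr)$ is admissible as well. This center differs from $J$, since the $J$-weight of $u+y^p$ is $p/m^2<1/m$.
\end{Ex}

\begin{Ex}[Proof of Theorem~\ref{Thm:Sharp}\eqref{It:increase}]
Let $\lambda\in k\smallsetminus k^p$ and
\[
I=\bigl(z^p-\lambda x^p,\ \ (u^p-\lambda y^p)^m-y^{m^2},\ \ x^m-y^{m^2+m}\bigr)\subset k[z,x,u,y].
\]
Away from the origin, this complete intersection is the base change to $k(\lambda^{1/p})$ of the smooth curve given by the last two equations. So it is reduced. The center $(z^p,x^p,u^{pm},y^{pm})$ is admissible. It is maximal by Corollary~\ref{Cor:criterion}, since neither $z^p-\lambda x^p$ nor $(u^p-\lambda y^p)^m$ is a polynomial in one linear form over $k$.

The integer weights are $(m,m,1,1)$. In the chart $y'=1$ put $\theta=u'^p-\lambda$ and $z_1=z'-u'x'$. The proper transform is
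\[
V(z_1^p+\theta x'^p,\ \ \theta^m-s^m,\ \ x'^m-s^m).
\]
At its point over the origin the center $(z_1^p,\theta^m,x'^m,s^m)$ is admissible. Its invariant $(p,m,m,m)$ is larger than $(p,p,pm,pm)$.
\end{Ex}

Two mechanisms are visible for the umbrella $z^p+tx^p$. A weighted blow-up can turn $t$ into a unit which is not a $p$-th power. An inseparable residue extension, as in the last example, can turn such a unit back into a parameter. Our surface contains two umbrellas which undergo these changes in alternation. Put $N=m^2$.

\begin{Def}\label{Def:periodic}
A closed point, with local data $I\subset R$ of characteristic $p$, is \emph{periodic} if there are parameters $z,x_1,x_2,u_1,u_2,\eta,t,y$, units $\lambda,\epsilon,\epsilon_0,\dots,\epsilon_3$ and integers $k_1,k_2,k_3\ge N^2$ with the following properties.
\begin{enumerate}
\item The ideal $I$ is generated by the homogeneous elements
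\[
\begin{array}{lll}
f=z^p+tx_1^p+\lambda x_2^p,\quad& g_1=u_1^m+x_1^py^p\eta,\quad& g_2=u_2^m+\epsilon x_2^p\eta,\\[3pt]
x_1^N+\epsilon_1y^{k_1},& x_2^N+\epsilon_2y^{k_2},& \eta^N+\epsilon_3y^{k_3}.
\end{array}
\]
\item The residue of $\lambda$ is not a $p$-th power in $\kappa$.
\item We have $\deg(\lambda y^{pm})=p\deg(\epsilon_0t)$, and $\deg t=k\deg\lambda$ for some $k\in\IZ$.
\end{enumerate}
\end{Def}

\begin{Lem}\label{Lem:periodic}
At a periodic point the center $J=(z^p,x_2^p,t^m,x_1^m,u_1^m,u_2^m,y^N,\eta^N)$ is maximal. The proper transform under its blow-up has a periodic point over the given one.
\end{Lem}

\begin{proof}
\emph{Maximality.} The center is admissible, and $f,g_1$ have pure weight one. By (2), the residue of $\lambda$ is part of a $p$-basis of $\kappa$. So there is a coefficient field containing $\lambda$ \cite[Theorem~7.8]{Eisenbud}. We check the hypothesis of Corollary~\ref{Cor:criterion} for the three values of $a_j$.

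For $a_j=p$, the form $z^p+\lambda x_2^p$ is non-degenerate by (2). For $a_j=m$ we have the forms $f,u_1^m,u_2^m$. A subalgebra $H$ containing them contains $z$ and $x_2$, hence $tx_1^p$, hence all six variables.

For $a_j=N$, suppose that $g_1\in H$. After a linear change of the coordinates of weight $1/m$, two of them are $\tilde x=x_1-Q$ and $\tilde u=u_1-Q'$ with $Q,Q'\in\kappa[y,\eta]$. The two coordinates of lowest weight are linear forms in $y,\eta$. In
\[
g_1=(\tilde u+Q')^m+(\tilde x^p+Q^p)\,y^p\eta
\]
the coefficient of $\tilde x^p$ is $y^p\eta$, which involves both of these linear forms. This is a contradiction.

\emph{The next point.} The integer weights are $N$ for $z,x_2$, then $pm$ for $t,x_1,u_1,u_2$, and $p$ for $y,\eta$. The initial forms of the six generators cut out the $(t',y')$-plane, so they form a regular sequence. Hence, along the exceptional divisor, $I'$ is generated by the six transforms. The first three are
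\[
z'^p+t'x_1'^p+\lambda x_2'^p,\qquad u_1'^m+y'^px_1'^p\eta',\qquad u_2'^m+\epsilon s^px_2'^p\eta' .
\]
Where $y'\ne0$, the last three keep their shape, with $s$ in place of $y$. Their new exponents are at least $pk_i-N^2\ge N^2$.

By (2), the polynomial $(\epsilon_0t')^p-\lambda y'^{pm}$ is irreducible over $\kappa$, and by (3) it is homogeneous. Together with $s$ and the other six transformed variables, it defines a closed point $q'$ of the proper transform, and these eight elements are parameters there. At $q'$ both $t'$ and $y'$ are units. The unit $\mu=\epsilon_0t'/y'^m$ satisfies $\deg\mu^p=\deg\lambda$. Put
\begin{gather*}
\hat z=z'+\mu x_2',\quad \hat x_1=\mu x_2',\quad \hat x_2=x_1',\quad \hat u_1=u_2',\quad \hat u_2=u_1',\\
\hat\eta=\epsilon\mu^{-p}\eta',\quad \hat t=\lambda\mu^{-p}-1,\quad \hat y=s,\quad \hat\lambda=t'.
\end{gather*}
The first eight elements are homogeneous parameters. In terms of them the transforms have the shape (1), up to units, with $g_1$ and $g_2$ interchanged.

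The new residue field is $\kappa(\lambda^{1/p})(y')$. In it $\hat\lambda=\epsilon_0^{-1}\lambda^{1/p}y'^m$, which is not a $p$-th power since $p\nmid m$. This is (2). Finally $\deg\hat t=0$, and $\hat\lambda\hat y^{pm}=t$ has degree $k\deg\lambda=p\deg(\mu^k\hat t)$. This is (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Sharp}\eqref{It:loop}]
Consider the subscheme of $\IA^8_{\IF_p}$ defined by
\[
\begin{array}{lll}
z^p+tx_1^p+yx_2^p,\quad& u_1^m+x_1^py\eta,\quad& u_2^m+x_2^p\eta,\\[3pt]
x_1^N+y^{N^2},& x_2^N+y^{N^2},& \eta^N+y^{N^2}.
\end{array}
\]
It is a complete intersection surface, finite over the $(t,y)$-plane. Where $y\ne0$, the Jacobian matrix with respect to $(t,u_1,u_2,x_1,x_2,\eta)$ is triangular and invertible. So the surface is reduced.

The center $(z^p,x_1^m,x_2^m,u_1^m,u_2^m,\eta^m,t^m,y^m)$ is admissible. Modulo $\mm^{m+1}$, the ideal contains the forms $z^p+tx_1^p+yx_2^p$, $u_1^m$ and $u_2^m+x_2^p\eta$. The image $z^p$ in $P_1$ is non-degenerate. A subalgebra $H\subset P_8$ containing the three forms is generated by $z$ and by linear forms in the other variables, so it is stable under partial derivatives. It then contains $x_1^p,x_2^p,u_1^p,u_2^p$, hence $x_1,x_2,u_1,u_2$, and hence also the coefficients $t,y,\eta$. This is impossible, so the center is maximal.

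The integer weights are $m$ for $z$ and $p$ for the other variables. The initial forms are again a regular sequence. Consider the coordinate point where $y'\ne0$. Take $\lambda=y'$, use $s$ in the role of $y$ and $\lambda\eta'$ in the role of $\eta$, and keep the other transformed variables. Then Definition~\ref{Def:periodic}(1) holds with $k_i=p(N^2-N)\ge N^2$. Condition (2) holds since $\kappa=\IF_p(\lambda)$. Condition (3) holds with $\epsilon_0=\lambda^{-2}$, since $\deg\lambda=\deg t'=p$ and $\deg s=-1$.

So this point is periodic, and Lemma~\ref{Lem:periodic} applies indefinitely. Periodic points are singular, because $I\subset\mm^2$.
\end{proof}

\begin{Rk}
The sequence uses a specific maximal center at each step. We do not claim that every choice of maximal centers for this surface leads to an infinite sequence.
\end{Rk}

\section{The multiplicity drops}\label{Sec:mult}

From now on the curve $C$ need not be reduced, and $C_\red$ is singular at $q$. Let $\bar\cO$ be the normalization of $\cO_\red$. Let $v_i$ be the valuations at its maximal ideals, scaled so that $v_i(\mm)=1$. The associativity and projection formulas for multiplicities \cite[Section~11.2]{SH} give positive integers $e_i$ such that
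\begin{equation}\label{eq:branches}
e=\sum_ie_i,\qquad e(g;\cO)=\sum_ie_i\,v_i(g)
\end{equation}
whenever $g\cO$ is primary to the maximal ideal. The function $\bar\nu=\min_iv_i$ is the asymptotic Samuel function of $\cO$. Put
\[
\cN_t=\{g\in R\mid\bar\nu(g)\ge t\},
\]
where $g$ is not assumed to be homogeneous. This is a homogeneous ideal. Indeed, the normalization of $A_\red$ is graded, its primes over $\mm$ are homogeneous, and so are their symbolic powers.

\begin{Def}[{cf.~\cite[Definition~3.3]{BBE1}}]
The \emph{Samuel slope} $\sigma\ge1$ is the supremum of the numbers $t$ for which the image of $\cN_t$ in $\mm/\mm^2$ has rank at least $n-1$. For such a rational $t\ge1$, choose parameters $y_1,\dots,y_{n-1},x$ with all $y_j\in\cN_t$, and put
\[
J_t=(y_1,\dots,y_{n-1},x^t).
\]
\end{Def}

Finiteness of the slope is known in all dimensions \cite{BBE2}. We include the short argument for curves.

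\begin{Lem}\label{Lem:slope}
The slope $\sigma$ is finite, rational and attained. For rational $1\le t\le\sigma$, the center $J_t$ does not depend on the parameters. Its filtration is
\begin{equation}\label{eq:canonical}
F^u=\sum_{i+k/t\ge u}\cN_t^{\,i}\,\mm^k .
\end{equation}
\end{Lem}

\begin{proof}
If $t>1$, then $v_i(x)=1$ for all $i$. Choose $c\ge1$ with $\mm^c\bar\cO\subset\cO_\red$. If $t\ge c+1$, then $y_j\in x^{c+1}\bar\cO\subset x\cO_\red$, and $\cO_\red$ would be regular. So $\sigma$ is finite. It is attained and rational because the finite values of $\bar\nu$ have bounded denominators.

Formula \eqref{eq:canonical} is clear for $t=1$. Let $t>1$ and $g\in\cN_t$. Modulo $(y_1,\dots,y_{n-1})$, the element $g$ is either zero or a unit times $x^k$. In the second case $x^k\in\cN_t$, so $k\ge t$. Thus $\cN_t=F^1$, and \eqref{eq:canonical} follows.
\end{proof}

By \eqref{eq:canonical} we have $\bar\nu\ge tu$ on $F^u$. Consequently:
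\begin{equation}\label{eq:nilpotent}
\text{if the class of $g\in F^1$ in weight one is nilpotent in $\gr_{J_t}\cO$, then $\bar\nu(g)>t$.}
\end{equation}

Write $\sigma=b/a$ in lowest terms. From now on we choose $y_j\in\cN_\sigma$.

\begin{Lem}\label{Lem:degree}
Let $\sigma>1$ and $1\le t\le\sigma$. Then $\gr_{J_t}\cO$ is finite over $\kappa[X]$, and the $Y_j$ are nilpotent in it if $t<\sigma$. On the blow-up of $J_t$ we have
\begin{equation}\label{eq:degree}
\sum_{q'}\len(\cO'/s\cO')\cdot[\kappa':\kappa(X)]=e,
\end{equation}
where $q'$ runs through the points of $C'$ over $q$, and $\kappa'$ is the residue field of $\cO'$.
\end{Lem}

\begin{proof}
Since $y_j^a/x^b\in\bar\cO$, there is an equation
\[
y_j^{aM}+c_1x^by_j^{a(M-1)}+\dots+c_Mx^{bM}=0
\]
in $\cO_\red$. Raising it to a power gives one of the same shape in $\cO$. Its initial form is a monic equation for $Y_j$ over $\kappa[X]$, which reads $Y_j^{aM}=0$ if $t<\sigma$.

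The left side of \eqref{eq:degree} is the rank of $\gr_{J_t}\cO$ over $\kappa[X]$. Let $w$ be the integer weight of $x$, and put $\cI_u=F^{u/\ell}\cO$ for $u\in\IZ$. For large $u$, this rank equals $\len(\cI_u/\cI_{u+w})$. Finiteness over $\kappa[X]$ also gives $\cI_{u+w}=x\cI_u+\cI_{u+w+1}$ for all large $u$. Hence $\cI_{u+w}=x\cI_u$, by Krull's intersection theorem. For large $u$ the ideal $\cI_u$ has no $x$-torsion, and it has finite colength. Therefore
\[
\len(\cI_u/x\cI_u)=e(x;\cI_u)=e(x;\cO)=e,
\]
the last equality by \eqref{eq:branches}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main2}\eqref{It:canonical} and \eqref{It:mult}]
\emph{Canonicity.} The ideal $\cN_t$ is the preimage of an ideal that depends only on $\cO$. Its formation commutes with \'etale base change, because normalization does. By \eqref{eq:canonical}, $J_\sigma$ has the stated compatibilities.

\emph{Plane curves.} Let $n=2$ and $I=(f)$, and let $(y^e,x^{e\delta})$ be the center of \cite{AQS1,AQS2}. Suppose $\delta>1$. Then $v_i(y)\ge\delta v_i(x)$ for all $i$, since otherwise $y^e$ would be the only term of $f$ of least value. So in any case $\delta\le\sigma$, and that center is a rescaling of $J_\delta$. If $\delta<\sigma$, then by Lemma~\ref{Lem:degree} the initial form of $f$ would be a power of a weighted coordinate, up to a scalar. This is excluded because the vertex $\delta$ is not solvable \cite[Corollary~4.3]{AQS1}. Hence $\delta=\sigma$.

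\emph{The drop.} Since $s$ is a non-zero-divisor in $\cO'$, we have $e(\cO')\le\len(\cO'/s\cO')$.

Let $\sigma>1$. By \eqref{eq:degree} this length is at most $e$. If it equals $e$, then $q'$ is the only point over $q$, and $\kappa'=\kappa(X)$. The reduction of $\gr_{J_\sigma}\cO$ is then finite and birational over $\kappa[X]$, so it equals $\kappa[X]$. Hence $Y_j-c_jX^\sigma$ is nilpotent for some $c_j\in\kappa$, where the second term is absent unless $\sigma\in\IZ$. Lift the $c_j$ to $R_\mm$. By \eqref{eq:nilpotent}, the $n-1$ independent parameters $y_j-c_jx^\sigma$ of $R_\mm$ satisfy $\bar\nu>\sigma$. This contradicts the definition of $\sigma$.

Let $\sigma=1$. Then the blow-up is the ordinary one, and $\Proj(\gr_\mm\cO)\subset\IP^{n-1}_\kappa$ is finite of degree $e$. A point of length $e$ would be its only point, and would be rational. Then $n-1$ independent linear forms would be nilpotent, and \eqref{eq:nilpotent} would give $\sigma>1$.
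\end{proof}

\section{Deligne--Mumford blow-ups}\label{Sec:DM}

At a point over $q$ where $x_i'\ne0$, the order of the stabilizer divides $w_i\cdot|\IZ^r/L|$. So a blow-up with weights prime to $p$ preserves the Deligne--Mumford property. We arrange such weights by replacing $\sigma$ with a neighboring fraction.

\begin{proof}[Proof of Theorem~\ref{Thm:Main2}\eqref{It:DM}]
Recall that $\sigma=b/a$. If $p\nmid ab$, we blow up $J_\sigma$. Assume that $p\mid ab$, so that $\sigma>1$.

\emph{The case $a>1$.} The positive solutions $(a',b')$ of
\[
ba'-ab'=1
\]
form a progression with difference $(a,b)$. If $p\mid a$, then $p$ never divides $a'$, and it does not divide two consecutive values of $b'$. The case $p\mid b$ is symmetric. So there is a smallest solution with $p\nmid a'b'$. Put $t=b'/a'$. Since $b>a$, we have $1\le t<\sigma$. We blow up the canonical center $J_t$, whose integer weights are $b'$ for the $y_j$ and $a'$ for $x$.

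By Lemma~\ref{Lem:degree} there is exactly one point $q'\in C'$ over $q$. It satisfies $y_j'\in\mm'$ for all $j$, and $e(s;\cO')=e$.

Choose a valuation $v=v_i$ and an index $j$ with $v(y_j)=\sigma$. Extend $v$ to $\cO[s^{\pm1}]$ by
\[
v\Bigl(\sum g_ks^k\Bigr)=\min_k\bigl(v(g_k)+k/a'\bigr).
\]
This extension is non-negative on the extended Rees algebra of $\cO$. Its center there is a homogeneous prime containing $s$ but not $x'$, so it is the prime of $q'$. Thus $v$ is non-negative on $\cO'$. Now
\[
v(y_j')=\sigma-t=\frac1{aa'}<\frac1{a'}=v(s).
\]
Hence $\mm'\cO'$ is not integral over $s\cO'$. So $s$ has value greater than one on some branch of $\cO'$. By \eqref{eq:branches}, applied to $\cO'$, we get $e(\cO')<e(s;\cO')=e$.

\emph{The case $a=1$.} Here $\sigma=b\in p\IZ$. We blow up $J_{b-1}$, whose weights $b-1$ and $1$ are prime to $p$. By Lemma~\ref{Lem:degree}, the proper transform has a single point over $q$. It is the point $(x,\,y/x^{b-1})$ of the chart with ring $R[y/x^{b-1}]$. We blow up this point. Since the $y_j/x^b$ are integral over $\cO_\red$, the new proper transform lies in the chart with ring $R[y/x^b]$. This is also the chart containing the proper transform on the blow-up of $J_\sigma$. So the multiplicity drops, by Theorem~\ref{Thm:Main2}\eqref{It:mult}.

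Finally, a point of multiplicity one is a regular point of the reduction. This gives the bound of $e-1$ rounds.
\end{proof}

The bound is attained by the plane curve $\prod_{i=1}^e(y-x^i)=0$, for which each round splits off one branch.

\begin{Ex}[One blow-up may not suffice]\label{Ex:two}
Let $Q$ be an irreducible binary quadratic form over $\IF_p$, and let $C=\{Q(y,x^p)=0\}\subset\IA^2_{\IF_p}$. Then $e=2$ and $\sigma=p$. Over $\IF_{p^2}$ the curve has two conjugate smooth branches with intersection number $p$.

Let $u,z$ be any parameters at the origin over $\IF_p$. Each has the same order on both branches, say $1$ for $u$ and $k$ for $z$. If the integer weights of $(u,z)$ are not $(1,k)$, both branches pass through the same coordinate point of the exceptional divisor. If they are $(1,k)$, the branches are separated only when $z/u^k$ takes different values on them at the origin, which forces $k=p$. So no single weighted blow-up at the origin with weights prime to $p$ lowers the multiplicity.
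\end{Ex}

\end{document}
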